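\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumptions}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}

\title{A short proof of mod-phi convergence for disk counting statistics of invariant determinantal processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fenzl and Lambert on mod-phi convergence of the number of points of a rotation-invariant determinantal process in a large disk. The difference between the cumulant generating function and its leading term is written as a single integral, and the limiting function is read off by dominated convergence. The argument covers the Euclidean and hyperbolic settings, the bulk and the edge at once, and the correction to the eigenvalue profile only has to be integrable. We also show that the original statement needs a tail condition, and we identify the condition that is necessary and sufficient. It holds for all the ensembles considered by Fenzl and Lambert.
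\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

The points of a determinantal process repel each other, and in many planar examples the variance of the number of points in a disk is comparable to the perimeter of the disk. Jancovici, Lebowitz and Manificat \cite{JLM} predicted the probabilities of large fluctuations of this number for Coulomb systems. The basic example is the infinite Ginibre process $\xi$, with kernel $e^{z\bar w}$ relative to the standard complex Gaussian measure. Its radial statistics reduce to independent random variables.

\begin{theorem}[\cite{Kos}; see also \cite{HKPV}]
Let $\Gamma_1,\Gamma_2,\dots$ be independent, with $\Gamma_k$ of gamma law with shape $k$ and rate $1$. Then $\{|z|^2: z\in\xi\}$ and $\{\Gamma_k: k\ge1\}$ are equal in law.
\end{theorem}

The number $\xi(D_r)$ of points in $D_r=\{|z|<r\}$ is therefore a sum of independent Bernoulli variables. Fenzl and Lambert \cite{FL} used this to obtain an expansion
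\[
\bE\big[e^{z(\xi(D_r)-r^2)}\big]=e^{r\Lambda(z)}\big(\psi(z)+o(1)\big),\qquad r\to\infty,
\]
with explicit $\Lambda$ and $\psi$. Their main result \cite[Theorem 1.9]{FL} gives such an expansion whenever the Bernoulli parameters follow a regular profile.\footnote{Statements and numbering from \cite{FL} refer to the arXiv version.} It is the input for their deviation estimates, through the theory developed in \cite{FMN}. The purpose of this note is to prove that result more simply.

For the Ginibre ensemble, the function $\Lambda$ also appears in \cite{LGC}, and the leading terms of the cumulants for smooth domains were found in \cite{CE}. Later work gives finer expansions for particular ensembles, using uniform asymptotics of the incomplete gamma and beta functions \cite{Cha,CL,ACM}, and treats smooth radial potentials \cite{Nod}. Universality of the variance is proved in \cite{ABE,MMO}. For the general theorem, the only proof we know is the original one \cite[Section 3.2]{FL}. It begins with a second-order Taylor expansion and then applies the Euler--Maclaurin formula to each of two sums. An oscillatory remainder is removed by smoothing the density of the profile and integrating by parts again. Singular corrections to the profile need a separate argument.

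We replace all these steps by one application of dominated convergence (Proposition~\ref{prop:trace}). The Bernoulli parameters are compared with the profile sampled on a \emph{shifted} lattice. Averaging over the shift produces the leading term exactly, and what is left is a difference quotient with an integrable majorant.

The setting, the formulas for $\Lambda$ and $\psi$, and the elementary estimate \eqref{eq:decayproof} are taken from \cite{FL}. Averaging over lattice shifts is a standard device. When the parameters lie exactly on the profile, Proposition~\ref{prop:trace} is a form of the classical first-order error formula for Riemann sums \cite[Part II, Problem 10]{PS}, \cite{Chu}, which is related to Sheppard's corrections for rounded random variables \cite{Jan}. We do not use these results.

\subsection{Background and notation}

\paragraph{Notation.}
Let $\bS=\{z\in\bC:|\operatorname{Im}z|<\pi\}$. For $p\in[0,1]$ and $z\in\bS$, put
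\[
\kappa_p(z)=\log(1-p+pe^z)-pz,\qquad \dot\kappa_p(z)=\partial_p\kappa_p(z).
\]
Then $e^{\kappa_p}$ is the Laplace transform of a centred Bernoulli variable with parameter $p$. The segment from $1$ to $e^z$ avoids $(-\infty,0]$. So, with the principal logarithm, $\kappa$ and $\dot\kappa$ are continuous on $[0,1]\times\bS$ and analytic in $z$. Since $\kappa_0=\kappa_1=0$, for every compact $A\subset\bS$ there is a constant $C_A$ with
\begin{equation}\label{eq:kappa}
|\dot\kappa_p(z)|\le C_A,\qquad |\kappa_p(z)|\le C_A\,p(1-p),\qquad p\in[0,1],\ z\in A.
\end{equation}

\paragraph{Determinantal point processes.}
We use one general fact \cite[Theorem 7]{HKPV}. If a determinantal process has a Hermitian kernel which is trace class on $D$, then its number of points in $D$ is distributed as a sum of independent Bernoulli variables whose parameters are the eigenvalues of the kernel restricted to $D$.

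\paragraph{Mod-phi convergence.}
The notion studied in \cite{FMN} is used in \cite{FL} in the following form.

\begin{definition}\label{def:modphi}
Let $\Lambda$ and $\psi$ be analytic in $\bS$, with $\Lambda''(0)>0$, and let $t_R\to\infty$. Random variables $X_R$, integer-valued up to a deterministic shift, converge in the mod-phi sense with speed $t_R$, cumulant generating function $\Lambda$ and limiting function $\psi$ if
\[
e^{-t_R\Lambda(z)}\,\bE[e^{zX_R}]\to\psi(z)\quad\text{locally uniformly in }\bS,
\]
and if there is $C>0$ such that, for all real $x$ near $0$,
\begin{equation}\label{eq:decay}
\big|e^{\Lambda(x+\mathrm{i}y)-\Lambda(x)}\big|\le1-C\delta^2\qquad\text{whenever }0<\delta\le|y|\le\pi.
\end{equation}
\end{definition}

At $|y|=\pi$, the left side of \eqref{eq:decay} is understood as a boundary value. In \cite{FL}, $e^\Lambda$ is also described as the Laplace transform of a signed measure. That description is neither established nor used in the proof there, and it plays no role here.

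\subsection{Main results}

Let $\mu$ be a rotation-invariant measure on $\bC$, let $\alpha\ge0$ be an integer, and let $\phi_k(z)=\rho_k(|z|)z^{k-1-\alpha}$, $k\ge1$, be orthonormal in $L^2(\mu)$. For $N\in\bN\cup\{\infty\}$, let $\xi^{(N)}$ be the determinantal process with kernel $\sum_{k\le N}\phi_k(z)\overline{\phi_k(w)}$. The $\phi_k$ remain orthogonal on $D_r$, so the eigenvalues of the restricted kernel are
\[
\lambda_k=\int_{D_r}|\phi_k|^2\dif\mu,\qquad k\le N.
\]
As in \cite{FL}, disks are parametrized by the expected count $R=\sum_{k\ge1}\lambda_k<\infty$ of the infinite process. In the notation of that paper, $\lambda_k=\bP[\Gamma_k\le R]$, where $\Gamma_k$ is the $k$-th unfolded radius. In particular, $\lambda_k\to1$ as $R\to\infty$ with $k$ fixed. The centred count
\[
\Xi_R^{(N)}=\xi^{(N)}(D_r)-\bE\big[\xi^{(N)}(D_r)\big]
\]
satisfies
\begin{equation}\label{eq:product}
\bE\big[e^{z\Xi_R^{(N)}}\big]=\exp\Big(\sum_{k=1}^N\kappa_{\lambda_k}(z)\Big),\qquad z\in\bS.
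\end{equation}

Fix $\vartheta\in\{0,1\}$ and a scale $\Sigma_R\to\infty$, with $\Sigma_R=o(R)$ if $\vartheta=1$. The case $\vartheta=1$ is Euclidean and the case $\vartheta=0$ is hyperbolic. Suppressing the dependence on $R$, we write
\[
h=1/\Sigma_R,\qquad x_k=(k-\vartheta R)h,\qquad J_k=(x_{k-1},x_k].
\]

\begin{assumption}\label{ass}
There are a random variable $Z$ with density $f$, tail function $\Phi(x)=\bP[Z>x]$ and $\bE|Z|<\infty$, and a function $\Psi\in L^1(\bR)$, such that
\begin{equation}\label{eq:ass}
\lambda_k=\Phi(x_k)+\int_{J_k}\Psi(x)\dif x+e_k,\qquad \varepsilon_R:=\sum_{k\ge1}|e_k|\xrightarrow[R\to\infty]{}0.
\end{equation}
\end{assumption}

These assumptions are weaker than those of \cite{FL}, which require $\Psi\in W^{1,1}(\bR)$ and
\begin{equation}\label{eq:assFL}
\sum_{k\ge1}\big|\lambda_k-\Phi(x_k)-h\Psi(x_k)\big|\to0;
\end{equation}
see Section~\ref{sec:ass}. For $\vartheta=1$, it is also required there that $\bE|Z|^m<\infty$ and $\Sigma_R^{m+1}=o(R^m)$ for some $m>1$.

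The left endpoint $x_0$ tends to $a^-$, where $a^-=0$ if $\vartheta=0$ and $a^-=-\infty$ if $\vartheta=1$. We let $N$ vary with $R$, possibly along a sequence, so that $x_N\to a^+$ in one of three ways:
\begin{enumerate}
\item[i)] \emph{bulk}: $a^+=+\infty$, which includes the case $N=\infty$, $x_N=\infty$;
\item[ii)] \emph{edge}: $a^+\in\bR$ and $x_N=a^++o(h)$;
\item[iii)] \emph{exterior}: $a^+=a^-$.
\end{enumerate}
Put $I=(a^-,a^+)$ and $I_R=(x_0,x_N)$, and define
\[
\Lambda(z)=\int_I\kappa_{\Phi(x)}(z)\dif x,\qquad
\psi(z)=\exp\Big(\int_I\Psi(x)\dot\kappa_{\Phi(x)}(z)\dif x+\frac{\kappa_{\Phi(a^+)}(z)}{2}\Big).
\]

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass}, in each of the regimes i)--iii), the functions $\Lambda$ and $\psi$ are analytic in $\bS$ and, locally uniformly in $\bS$,
\begin{equation}\label{eq:main}
\bE\big[e^{z\Xi_R^{(N)}}\big]=\exp\Big(\Sigma_R\int_{I_R}\kappa_{\Phi(x)}(z)\dif x\Big)\big(\psi(z)+o(1)\big).
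\end{equation}
Moreover, $e^{-\Sigma_R\Lambda(z)}\,\bE[e^{z\Xi_R^{(N)}}]\to\psi(z)$ locally uniformly in $\bS$ if and only if
\begin{equation}\label{eq:T}\tag{T}
\Sigma_R\int_{I\triangle I_R}\Phi(x)\big(1-\Phi(x)\big)\dif x\to0,
\end{equation}
where $\triangle$ denotes symmetric difference. Finally, \eqref{eq:decay} holds whenever $\Lambda''(0)=\int_I\Phi(1-\Phi)$ is positive. In that case, under \eqref{eq:T}, $\Xi_R^{(N)}$ converges in the mod-phi sense with speed $\Sigma_R$, cumulant generating function $\Lambda$ and limiting function $\psi$.
\end{theorem}

\begin{remark}\label{rk:FL}
Condition \eqref{eq:T} is not listed among the hypotheses of \cite[Theorem 1.9]{FL}. It appears as a step of the proof, where it is deduced from the moment condition and from the additional requirements $\Sigma_R\Phi(x_N)\to0$ in regime i) and $\Sigma_R(1-\Phi(x_N))\to0$ in regime iii). For heavy-tailed $Z$ this deduction fails, and so does the statement: Appendix~\ref{app} gives a counterexample. Since \eqref{eq:T} is necessary, Theorem~\ref{thm:main} contains every case in which the original statement is true, and \eqref{eq:main} gives the correct asymptotics in the remaining cases.
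\end{remark}

\begin{remark}\label{rk:T}
Condition \eqref{eq:T} is easy to check. At the left end of $I$ there is nothing to prove if $\vartheta=0$. If $\vartheta=1$, then for $m\ge1$,
\[
\Sigma_R\int_{-\infty}^{x_0}(1-\Phi)\le\Sigma_R^mR^{1-m}\,\bE\big[|Z|^m\ind_{Z<x_0}\big],
\]
so finite variance suffices when $\Sigma_R=\sqrt R$. The right end contributes nothing if $N=\infty$, and $o(1)$ in regime ii). In regime i), the requirement recalled in Remark~\ref{rk:FL} suffices if $\int_b^\infty\Phi=O(\Phi(b))$ as $b\to\infty$. In regime iii), it suffices if $\int_{a^-}^b(1-\Phi)=O(1-\Phi(b))$ as $b\downarrow a^-$. These bounds hold when $f$ is a gamma density or a polynomial times a Gaussian, which covers all the ensembles in \cite{FL}.
\end{remark}

\section{Applications}

We illustrate the theorem with one model in each geometry. The hypotheses are verified in Section~\ref{sec:models}.

\subsection{The Ginibre ensemble}

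Here $R=r^2$. Let $\varphi$ and $\Phi_0$ denote the density and the tail function of the standard Gaussian law.

\begin{proposition}\label{prop:ginibre}
For the Ginibre ensemble, $\Xi_R^{(N)}$ converges in the mod-phi sense with speed $\sqrt R$, where $\Lambda$ and $\psi$ are built from
\[
\Phi=\Phi_0,\qquad \Psi(x)=\frac{x^2+2}{6}\,\varphi(x).
\]
One has $I=\bR$ if $N=\infty$, or if $R=\gamma N$ with $\gamma\in(0,1)$ fixed. One has $I=(-\infty,a)$ if $R=N-a\sqrt N+a^2/2$ with $a\in\bR$ fixed.
\end{proposition}

This corrects the expression $(2-5x^2)\varphi(x)/6$ printed in \cite[Proposition 2.1]{FL}. That function has integral $-1/2$, whereas Proposition~\ref{prop:sumrule} forces the value $1/2$. After an integration by parts, our formula agrees with the bulk constant in \cite[Theorem 1.1]{Cha}.

\subsection{Zeros of the hyperbolic Gaussian analytic function}

The zeros of a power series with i.i.d.\ standard complex Gaussian coefficients form a determinantal process in the unit disk, with kernel $\pi^{-1}(1-z\bar w)^{-2}$ \cite{PV}. Here $\lambda_k=r^{2k}$ and $R=r^2/(1-r^2)$.

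\begin{proposition}\label{prop:gaf}
For this process, $\Xi_R^{(\infty)}$ converges in the mod-phi sense with speed $R$, and
\[
\Lambda(z)=\int_0^1\kappa_p(z)\,\frac{\mathrm{d}p}{p},\qquad \psi=e^{\Lambda/2}.
\]
\end{proposition}

\subsection{Summary and conclusions}

A model enters Theorem~\ref{thm:main} only through the expansion \eqref{eq:ass}, so the theorem can replace \cite[Theorem 1.9]{FL} for the higher Landau levels and the other hyperbolic ensembles as well. We do not repeat the computation of their profiles. We also do not revisit the passage from mod-phi convergence to tail estimates, or the functional limit theorems and large deviation results of \cite{FL}, which have separate proofs.

\section{Proofs of main results}

\subsection{On Assumptions~\ref{ass}}\label{sec:ass}

If $\Psi\in L^1(\bR)$ has finite total variation $V$, in particular if $\Psi\in W^{1,1}(\bR)$, then
\begin{equation}\label{eq:BV}
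\sum_{k\ge1}\Big|h\Psi(x_k)-\int_{J_k}\Psi\Big|\le hV\to0.
\end{equation}
Hence \eqref{eq:assFL} implies \eqref{eq:ass}.

\begin{remark}
The variant in \cite[Remark 3]{FL} is covered too. There $\Sigma_R$ is continuous and increasing in $R$, and $\Psi$ has an extra summand $\Psi_M$ which is monotone and integrable on an open interval and zero elsewhere. If $\Psi_M$ is bounded on $(a^-,\infty)$, then \eqref{eq:BV} applies.

It cannot blow up at a point $c>a^-$. Indeed, $\vartheta R+c\Sigma_R$ tends continuously to infinity, so every point near $c$ equals some $x_k$ for some $R$ in a fixed compact range of large values. At such points, \eqref{eq:assFL} gives $|\Psi(x_k)|\le2\Sigma_R$.

This leaves a singularity at $0$ when $\vartheta=0$. Applying \eqref{eq:BV} on $[h,\infty)$ and treating $J_1$ separately gives an error $O\big(h+h|\Psi_M(h)|+\int_0^h|\Psi_M|\big)$. This tends to $0$, because $h|\Psi_M(h)|\le\int_0^h|\Psi_M|$ for small $h$.
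\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

The next proposition holds for any numbers $\lambda_k\in[0,1]$ that satisfy \eqref{eq:ass}.

\begin{proposition}\label{prop:trace}
Let $F\in C^1([0,1];\bC)$ with $F(0)=0$. Then, as $R\to\infty$,
\[
\sum_{k=1}^NF(\lambda_k)-\Sigma_R\int_{I_R}F(\Phi(x))\dif x\;\longrightarrow\;\int_IF'(\Phi(x))\Big(\Psi(x)-\frac{f(x)}2\Big)\dif x.
\]
The convergence is uniform in $z$ if $F$ depends on a parameter $z$ in a compact set and $F'$ is jointly continuous.
\end{proposition}

\begin{proof}
Let $M=\max|F'|$. Since $|F(p)|\le Mp$ and $\bE|Z|<\infty$, the sums and integrals below converge absolutely, also for $N=\infty$. Write
\[
F(p)-F(q)=(p-q)D(p,q),\qquad D(p,q)=\int_0^1F'\big(q+s(p-q)\big)\dif s.
\]
The function $D$ is continuous and bounded by $M$, and $D(p,p)=F'(p)$.

For $u\in[0,1]$, let $q_k=\Phi(x_k-uh)$. As $\Phi$ is non-increasing, $q_k=\Phi(x_k)+r_k\int_{J_k}f$ with $r_k\in[0,1]$; we take $r_k=0$ if the integral vanishes. By \eqref{eq:ass},
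\[
F(\lambda_k)-F(q_k)=D(\lambda_k,q_k)\Big(\int_{J_k}(\Psi-r_kf)\dif x+e_k\Big).
\]
Sum over $k\le N$ and integrate over $u$. Since $\int_0^1F(q_k)\dif u=\Sigma_R\int_{J_k}F(\Phi)$, we obtain
\begin{equation}\label{eq:key}
\sum_{k=1}^NF(\lambda_k)-\Sigma_R\int_{I_R}F(\Phi)
=\int_0^1\!\!\int_{I_R}D(\lambda_k,q_k)\big(\Psi(x)-r_kf(x)\big)\dif x\dif u+O(M\varepsilon_R),
\end{equation}
where on the right $k$ is the index with $x\in J_k$.

The integrand is bounded by $M(|\Psi|+f)$, and $\ind_{I_R}\to\ind_I$ almost everywhere. Fix $x\in I$. Both $\lambda_k$ and $q_k$ lie within $\varepsilon_R+\int_{J_k}(|\Psi|+f)=o(1)$ of $\Phi(x)$, so $D(\lambda_k,q_k)\to F'(\Phi(x))$. For almost every $x$ we have $\Phi'(x)=-f(x)$. At such a point, either $f(x)=0$ or, by the definition of the derivative,
\[
r_k=\frac{\Phi(x_k-uh)-\Phi(x_k)}{\Phi(x_k-h)-\Phi(x_k)}=\frac{uhf(x)+o(h)}{hf(x)+o(h)}\to u.
\]
By dominated convergence, \eqref{eq:key} tends to $\int_0^1\!\int_IF'(\Phi)(\Psi-uf)\dif x\dif u$, which is the claimed limit.

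If there is a parameter $z$, the pointwise limit is uniform in $z$, because $D$ is uniformly continuous. We then apply dominated convergence to the supremum over $z$ of the distance between the integrand and its limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\int\Phi(1-\Phi)\le\bE|Z|$ and $\Psi\in L^1$. So \eqref{eq:kappa} gives locally uniform integrable majorants in the definitions of $\Lambda$ and $\psi$, and both functions are analytic.

Apply Proposition~\ref{prop:trace} to $F(p)=\kappa_p(z)$. By the chain rule,
\[
-\int_I\dot\kappa_{\Phi(x)}(z)f(x)\dif x=\kappa_{\Phi(a^+)}(z)-\kappa_{\Phi(a^-)}(z).
\]
The last term vanishes, because \eqref{eq:ass} gives $\Phi(a^-)=\lim\lambda_1=1$. Together with \eqref{eq:product}, this proves \eqref{eq:main}.

By \eqref{eq:kappa}, condition \eqref{eq:T} allows us to replace $I_R$ by $I$ in \eqref{eq:main}. For the converse, take $z=1$. The function $p\mapsto\kappa_p(1)$ is concave and positive on $(0,1)$, so $\kappa_p(1)\ge c\,p(1-p)$ for some $c>0$. One of $I$ and $I_R$ contains the other, up to an interval of length $o(h)$ in regime ii). Hence $\Sigma_R\big(\int_I-\int_{I_R}\big)\kappa_{\Phi(x)}(1)\dif x\to0$ forces \eqref{eq:T}.

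It remains to check \eqref{eq:decay}, which we do as in \cite{FL}. For real $x$ and $|y|\le\pi$,
\begin{equation}\label{eq:decayproof}
\frac{|1-p+pe^{x+\mathrm{i}y}|^2}{(1-p+pe^x)^2}
=1-\frac{2p(1-p)e^x(1-\cos y)}{(1-p+pe^x)^2}
\le\exp\big(-2p(1-p)e^{-|x|}(1-\cos y)\big).
\end{equation}
Put $p=\Phi(t)$, take logarithms and integrate over $t\in I$. For $|x|\le1$ and $\delta\le|y|\le\pi$, this gives
\[
\big|e^{\Lambda(x+\mathrm{i}y)-\Lambda(x)}\big|\le e^{-\Lambda''(0)(1-\cos\delta)/e}\le1-C\delta^2,
\]
where $C>0$ depends only on $\Lambda''(0)>0$.
\end{proof}

\section{Applications to different models}\label{sec:models}

\subsection{Proof of Proposition~\ref{prop:ginibre}}

Take $\vartheta=1$ and $h=R^{-1/2}$. The variable $\Gamma_k$ is a sum of $k$ independent standard exponential variables. The Edgeworth expansion \cite[Section XVI.4]{Fel} gives, uniformly in $R$,
\[
\lambda_k=\Phi_0(-y)+\frac{(1-y^2)\varphi(y)}{3\sqrt k}+O(k^{-1}),\qquad y=\frac{R-k}{\sqrt k}.
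\]
If $|x_k|\le\log R$, then $-y=x_k(1+hx_k)^{-1/2}=x_k-hx_k^2/2+O(h^2\log^3R)$, and therefore
\[
\lambda_k=\Phi_0(x_k)+h\Big(\frac{x_k^2}{2}+\frac{1-x_k^2}{3}\Big)\varphi(x_k)+O(h^2\log^4R).
\]
There are $O(h^{-1}\log R)$ such indices, so the errors have sum $o(1)$.

For the other indices, $\lambda_k$ is the probability that a Poisson variable of mean $R$ is at least $k$. Chernoff's bound gives $|\lambda_k-\ind_{k\le R}|\le2e^{-s^2/(2R+2s)}$ with $s=|k-R|>\sqrt R\log R$. These terms have sum $o(1)$, and so do the terms $|\Phi_0(x_k)-\ind_{k\le R}|+h\Psi(x_k)$. This proves \eqref{eq:assFL}.

At the edge, $x_N=a+O(1/N)$. For $R=\gamma N$, the endpoint $x_N$ is of order $\sqrt N$. In every case, \eqref{eq:T} follows from Remark~\ref{rk:T}, and Theorem~\ref{thm:main} applies. \qed

\subsection{Proof of Proposition~\ref{prop:gaf}}

Take $\vartheta=0$ and $h=1/R\le1$. Then $\lambda_k=(1+h)^{-k}=e^{-(1-s)x_k}$, where $s=1-h^{-1}\log(1+h)$ lies in $[0,h/2]$ and equals $h/2+O(h^2)$. Hence
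\[
\lambda_k=e^{-x_k}\big(1+hx_k/2\big)+O\big(h^2(x_k+x_k^2)e^{-x_k/2}\big).
\]
The errors have sum $O(h)$. So \eqref{eq:assFL} holds with $\Phi(x)=e^{-x}$ and $\Psi(x)=xe^{-x}/2$ for $x>0$, and $\Psi=0$ elsewhere. Condition \eqref{eq:T} is trivial, since $I_R=I$. The substitution $p=e^{-x}$ gives the formula for $\Lambda$, and an integration by parts gives $\int_0^\infty\Psi\dot\kappa_\Phi=\Lambda/2$. \qed

\appendix
\section{On the tail condition}\label{app}

This appendix is not used in the proof of Theorem~\ref{thm:main}. We first show that, in the Euclidean case, the left tail of $Z$ can only change the limiting function by an explicit factor.

\begin{proposition}\label{prop:sumrule}
Suppose that Assumptions~\ref{ass} hold with $\vartheta=1$, and let $c=\frac12-\int_\bR\Psi$. Then $\Sigma_R\int_{-\infty}^{x_0}(1-\Phi)\to c$. If $N=\infty$, or in regime ii), then locally uniformly in $\bS$,
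\[
e^{-\Sigma_R\Lambda(z)}\,\bE\big[e^{z\Xi_R^{(N)}}\big]\to\psi(z)\exp\big(-c\,(e^{-z}-1+z)\big).
\]
In these cases, \eqref{eq:T} is therefore equivalent to $\int_\bR\Psi=\frac12$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:trace} with $F(p)=p$ and $N=\infty$ gives $R=\Sigma_R\int_{x_0}^\infty\Phi-c+o(1)$. We also have $\int_{x_0}^\infty\Phi=\bE[Z]-x_0+\int_{-\infty}^{x_0}(1-\Phi)$ and $-\Sigma_Rx_0=R$. Hence
\[
\Sigma_R\Big(\bE[Z]+\int_{-\infty}^{x_0}(1-\Phi)\Big)\to c.
\]
The integral tends to $0$, so $\bE[Z]=0$ and the first claim follows. The second follows from \eqref{eq:main}, because $\kappa_p(z)/(1-p)\to e^{-z}-1+z$ locally uniformly as $p\to1$.
\end{proof}

We now give the counterexample announced in Remark~\ref{rk:FL}. Take $\vartheta=1$, $\Sigma_R=\sqrt R$, $\Psi=0$ and $f(x)=(1+|x|)^{-3}$. The moment condition of \cite{FL} holds with $m=3/2$. For $k\ge1$, the function
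\[
G_k(s)=\Phi\Big(\frac{k-s}{\sqrt s}\Big),\qquad s>0,
\]
is a strictly increasing $C^1$ distribution function. The sum $\tau=\sum_kG_k$ is an increasing bijection of $(0,\infty)$. Applying Proposition~\ref{prop:trace} to the numbers $G_k(s)$, with $F(p)=p$, gives
\[
\tau(s)=\sqrt s\int_{-\sqrt s}^\infty\Phi-\frac12+o(1)=s+\frac{\sqrt s}{2(1+\sqrt s)}-\frac12+o(1)=s+o(1).
\]

Let $\mu$ be Lebesgue measure, $\alpha=0$ and $\rho_k(r)=r^{1-k}\big(G_k'(r^2)/\pi\big)^{1/2}$. The resulting determinantal process has $\lambda_k=G_k(r^2)$ and $R=\tau(r^2)$. The differences $G_k(r^2)-G_k(R)$ all have the same sign, so
\[
\sum_{k\ge1}|\lambda_k-\Phi(x_k)|=|R-\tau(R)|\to0.
\]
Thus all the hypotheses of \cite[Theorem 1.9]{FL} hold. For $N=\infty$, that theorem gives the limiting function $\psi\equiv1$. By Proposition~\ref{prop:sumrule}, the true limit is $\exp\big(-\frac12(e^{-z}-1+z)\big)$.

The same process shows that the bulk requirement of \cite{FL} does not control the right tail. For $R=N-N^{7/8}$ we have $x_N\sim N^{3/8}$. Hence $\Sigma_R\Phi(x_N)\to0$, while $\Sigma_R\int_{x_N}^\infty\Phi\to\infty$. By \eqref{eq:main}, the quantity $e^{-\Sigma_R\Lambda(1)}\,\bE[e^{\Xi_R^{(N)}}]$ then tends to $0$.

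\begin{thebibliography}{99}

\bibitem{ABE} G.~Akemann, S.-S.~Byun and M.~Ebke, \emph{Universality of the number variance in rotational invariant two-dimensional Coulomb gases}, arXiv:2206.08815.

\bibitem{ACM} Y.~Ameur, C.~Charlier and P.~Moreillon, \emph{Eigenvalues of truncated unitary matrices: disk counting statistics}, arXiv:2305.08976.

\bibitem{CE} L.~Charles and B.~Estienne, \emph{Entanglement entropy and Berezin--Toeplitz operators}, Comm. Math. Phys. \textbf{376} (2020), 521--554.

\bibitem{Cha} C.~Charlier, \emph{Asymptotics of determinants with a rotation-invariant weight and discontinuities along circles}, Adv. Math. \textbf{408} (2022), 108600.

\bibitem{CL} C.~Charlier and J.~Lenells, \emph{Exponential moments for disk counting statistics of random normal matrices in the critical regime}, Nonlinearity \textbf{36} (2023), 1593--1616.

\bibitem{Chu} C.~K.~Chui, \emph{Concerning rates of convergence of Riemann sums}, J. Approx. Theory \textbf{4} (1971), 279--287.

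\bibitem{Fel} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{FL} M.~Fenzl and G.~Lambert, \emph{Precise deviations for disk counting statistics of invariant determinantal processes}, Int. Math. Res. Not. IMRN (2022), no.~10, 7420--7494; arXiv:2003.07776.

\bibitem{FMN} V.~F\'eray, P.-L.~M\'eliot and A.~Nikeghbali, \emph{Mod-$\phi$ Convergence: Normality Zones and Precise Deviations}, Springer, 2016.

\bibitem{HKPV} J.~B.~Hough, M.~Krishnapur, Y.~Peres and B.~Vir\'ag, \emph{Determinantal processes and independence}, Probab. Surv. \textbf{3} (2006), 206--229.

\bibitem{JLM} B.~Jancovici, J.~L.~Lebowitz and G.~Manificat, \emph{Large charge fluctuations in classical Coulomb systems}, J. Stat. Phys. \textbf{72} (1993), 773--787.

\bibitem{Jan} S.~Janson, \emph{Rounding of continuous random variables and oscillatory asymptotics}, Ann. Probab. \textbf{34} (2006), 1807--1826.

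\bibitem{Kos} E.~Kostlan, \emph{On the spectra of Gaussian matrices}, Linear Algebra Appl. \textbf{162--164} (1992), 385--388.

\bibitem{LGC} B.~Lacroix-A-Chez-Toine et al., \emph{Intermediate deviation regime for the full eigenvalue statistics in the complex Ginibre ensemble}, Phys. Rev. E \textbf{100} (2019), 012137.

\bibitem{MMO} J.~Marzo, L.~D.~Molag and J.~Ortega-Cerd\`a, \emph{Universality for fluctuations of counting statistics of random normal matrices}, arXiv:2508.04386.

\bibitem{Nod} K.~Noda, \emph{Asymptotics for partition functions of random normal matrix models with singularities}, arXiv:2609.25307.

\bibitem{PV} Y.~Peres and B.~Vir\'ag, \emph{Zeros of the i.i.d.\ Gaussian power series: a conformally invariant determinantal process}, Acta Math. \textbf{194} (2005), 1--35.

\bibitem{PS} G.~P\'olya and G.~Szeg\H{o}, \emph{Problems and Theorems in Analysis I}, Springer, 1972.

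\end{thebibliography}

\end{document}
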